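\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title{Existentially closed fields with $G$-derivations via Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 03C60, 13N15; Secondary 03C10, 14L15.}
\thanks{\textit{Key words and phrases}. Hasse-Schmidt derivations, model companion, Taylor morphism.}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
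\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\DF}{\text{-}\mathrm{DF}}
\newcommand{\DCF}{\text{-}\mathrm{DCF}}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Hoffmann and Kowalski that fields with Hasse-Schmidt derivations, iterative with respect to a formal group or a truncated group scheme, have a model companion. The proof yields quantifier elimination and both the algebraic and the geometric axioms, and it needs no integrability assumption on the group scheme.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper gives a new proof of the main results of Hoffmann and Kowalski \cite{HK} on fields of characteristic $p>0$ with iterative Hasse-Schmidt derivations (\emph{HS-derivations}, for short). The iterativity rule is prescribed by an $e$-dimensional formal group law $F$ or by a truncated group scheme $\fg$ in $e$ variables. In both cases there is a model companion. Its models are the separably closed fields of imperfection degree $e$ which are \emph{strict}, meaning that every constant is a $p$-th power. Quantifiers are eliminated in the natural language for $F$, and after adding the $p$-th root function for $\fg$ (Theorems \ref{maing} and \ref{mainF}). We also recover the geometric axioms (Theorems \ref{geog} and \ref{geoF}). The bi-interpretability results of \cite{HK} are not revisited.

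\medskip\noindent
The additive case is due to Ziegler \cite{Z} and, for truncated derivations and geometric axioms, to Kowalski \cite{K}. The proof in \cite{HK} follows Ziegler's plan. It uses a Wronskian theorem, an analysis of the structure constants of the group law, quotients by Frobenius kernels, and the model theory of separably closed fields. Its hardest step, the existence of strict extensions of $\fg$-fields \cite[Section 3.4]{HK}, is a transfinite construction of generators of a prime ideal. Model companions have since been obtained in wider settings by Hoffmann and Kowalski \cite{HK2}, Dobrowolski and Le\'on S\'anchez \cite{DLS}, and Gogolok \cite{G}. These general theorems concern finitely many operators, and their axioms assert that suitable systems of equations are solvable. We know of no second proof of the explicit description above.

\medskip\noindent
Our proof uses none of the tools just listed. It rests on two short arguments.
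\begin{itemize}
\item For $F$, Taylor expansion embeds every $F$-field into an explicit model. The same formula amalgamates any two extensions of an $F$-field.
\item For $\fg$, any $e$ elements with non-zero Jacobian generate the field over its absolute constants. Hence only $p$-th roots of \emph{absolute} constants ever have to be adjoined, and this is trivial.
\end{itemize}
The assumption of \cite[Section 4.1]{HK} that $\fg$ is a truncation of a formal group also becomes unnecessary.

\medskip\noindent
The ingredients have a history. The Taylor morphism appears in the work of Keigher \cite{Ke} and Umemura \cite{U}, and for actions of bialgebras in that of Heiderich \cite{He}. Le\'on S\'anchez and Tressl \cite{LST} applied it to model theory in characteristic $0$. Proposition \ref{coord} is a concrete form of the principle that a free action of a finite group scheme is a torsor over its quotient \cite[Section 12]{Mu}, and its proof is a standard descent argument. A close statement is proved by induction on $m$ in \cite[Section 3]{Ho}. For $m=1$, strictness by adjoining roots of constants can be found in \cite{G}. Lemmas \ref{ext}, \ref{strictsep}, \ref{jac} and \ref{sepec} are classical. Defining the operators from a $p$-basis and amalgamating by tensor products are ideas from \cite{Z,HK}, and Section \ref{secgeo} condenses arguments of \cite{K,HK,HK2}. What we add is the use of the two arguments above in place of the construction of strict extensions.

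\medskip\noindent
Section \ref{secdef} sets up the notation. All the algebra is in Section \ref{secalg}, and the model companions are obtained in Section \ref{secmc}. Section \ref{secgeo} treats the geometric axioms, and Section \ref{secrole} records where iterativity was needed.

\subsection{Iterativity and Taylor expansions}
Here is the first argument for one HS-derivation $(D_i)_{i\geqslant 0}$ on a field $K$, with the additive rule. Put $f_a(X)=\sum_i D_i(a)X^i$. Iterativity is the identity
$$\sum_j f_{D_j(a)}(X)\,v^j=f_a(X+v).$$
In other words, the embedding $a\mapsto f_a$ turns the given operators into the usual divided derivatives on $K\llbracket X\rrbracket$. The latter do not see the coefficients, so we may enlarge $K$ to any algebraically closed field $\Omega$. The field $\Omega((X))$ is strict and has imperfection degree $1$, and its separable closure is the model we are looking for. Moreover, to amalgamate two HS-extensions of $K$, it is enough to amalgamate the underlying fields inside $\Omega$.

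\section{Notation and background}\label{secdef}
\noindent
We work over a perfect field $k$ of characteristic $p>0$. Rings are commutative $k$-algebras and homomorphisms are $k$-linear. The following notation stays in force throughout.
\begin{itemize}
\item We fix $e\geqslant 1$ and $m\in\{1,2,\ldots,\infty\}$, and put $q=p^m$.
\item We write $[n]=\{0,\ldots,n-1\}$ and $[\infty]=\mathbb{N}$.
\item The letters $\bu,\bv,\bw,\bX$ stand for $e$-tuples of variables, and $\bi,\bj,\bk$ for multi-indices.
\item The ring $R\langle\bv\rangle$ is $R[\bv]/(v_1^q,\ldots,v_e^q)$ if $m<\infty$, and $R\llbracket\bv\rrbracket$ if $m=\infty$. We put $R\langle\bw,\bv\rangle=R\langle\bw\rangle\langle\bv\rangle$.
\item If $m<\infty$, then $\Gamma=\fg$ is any group scheme structure on $\spec k\langle\bv\rangle$. If $m=\infty$, then $\Gamma=F$ is any $e$-dimensional formal group law over $k$.
\end{itemize}
In both cases the multiplication of $\Gamma$ is an $e$-tuple $\bw*\bv$ from $k\langle\bw,\bv\rangle$ satisfying
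$$\bz*\bv=\bv,\qquad \bw*\bz=\bw,\qquad (\bu*\bw)*\bv=\bu*(\bw*\bv).$$

\begin{definition}
A \emph{$\Gamma$-derivation} on a ring $R$ is a homomorphism
$$\DD=\DD_{\bv}:R\to R\langle\bv\rangle,\qquad \DD_{\bv}(a)=\sum_{\bi\in[q]^e}D_{\bi}(a)\bv^{\bi},$$
such that $D_{\bz}=\id$ and
\begin{equation}\label{it}
\DD_{\bw}\big(\DD_{\bv}(a)\big)=\DD_{\bw*\bv}(a)\qquad\text{for all }a\in R.\tag{I}
\end{equation}
On the left, $\DD_{\bw}$ is applied to the coefficients. On the right, $\bw*\bv$ is substituted for $\bv$. We speak of \emph{$\Gamma$-rings}, \emph{$\Gamma$-fields} and \emph{$\Gamma$-extensions} accordingly.
\end{definition}
\noindent
This is the notion of \cite{HK} written in coordinates. (Exchanging $\bv$ and $\bw$ on the right only replaces $\Gamma$ by its opposite.) Both sides of \eqref{it} are homomorphisms in $a$, so \eqref{it} can be checked on generators. An ideal is \emph{stable} if every $D_{\bi}$ preserves it. The quotient by a stable ideal is again a $\Gamma$-ring.

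The coefficient of $v_i$ in $\DD$ is a derivation, denoted by $\partial_i$. For $x\in R^e$, we put
$$J(x)=\det(\partial_ix_j)_{i,j\leqslant e}.$$
An element $a$ is a \emph{constant} if $\partial_1a=\ldots=\partial_ea=0$, and an \emph{absolute constant} if $\DD(a)=a$. All $p$-th powers are constants, and a $\Gamma$-field is \emph{strict} if it has no others.

\subsection{Standard facts}\label{facts}
From field theory we need the following \cite[Section 26]{Mat}. An extension $K\subseteq L$ is separable if and only if $K$ and $L^p$ are linearly disjoint over $K^p$. In this case $L\otimes_KL'$ is reduced for every field $L'\supseteq K$, and finitely generated subextensions are separably generated. If the extension is separable algebraic, then $L=L^pK$.

From model theory we need three facts \cite[Section 3.2]{TZ}. Every model of an inductive theory embeds into an existentially closed model. A theory is model complete if each of its models is existentially closed in every larger model (Robinson's test). A model complete theory eliminates quantifiers if any two models with a common substructure embed over it into a third model.

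\section{Group laws and iterative HS-derivations}\label{secalg}

\subsection{Extensions and strictness}
In this subsection $m$ may be finite or infinite.

\begin{lemma}\label{ext}
A $\Gamma$-derivation on a ring extends uniquely to each localization. A $\Gamma$-derivation on a field $K$ extends uniquely to $K^{\sep}$.
\end{lemma}
\begin{proof}
Let $S$ be a localization of a $\Gamma$-ring $R$. An element of $S\langle\bv\rangle$ is a unit as soon as its constant term is. So $\DD$ extends uniquely to a homomorphism $S\to S\langle\bv\rangle$. The required identities hold on $R$, hence on $S$.

Now let $S=K^{\sep}$, and let $a\in S$ have minimal polynomial $f$ over $K$. Apply $\DD$ to the coefficients of $f$. By Hensel's lemma, the resulting polynomial has exactly one root in $S\langle\bv\rangle$ with constant term $a$. Thus $\DD$ has exactly one extension to a homomorphism $K(a)\to S\langle\bv\rangle$ whose constant term is the inclusion. By uniqueness and the primitive element theorem, these maps glue to a homomorphism on $S$. The same uniqueness in $S\langle\bw,\bv\rangle$ gives \eqref{it}.
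\end{proof}

\begin{lemma}\label{strictsep}
Every $\Gamma$-field extension $L$ of a strict $\Gamma$-field $K$ is separable. In particular, $L^p\cap K=K^p$.
\end{lemma}
\begin{proof}
Otherwise, some $c_1,\ldots,c_n\in L^p$ are linearly independent over $K^p$ but satisfy a relation $\sum a_sc_s=0$ over $K$ with $a_1=1$. Take $n$ minimal. Applying $\partial_i$ gives a shorter relation, so all $\partial_ia_s$ vanish. By strictness all $a_s$ lie in $K^p$, a contradiction.
\end{proof}

\noindent
We will always verify strictness by means of the next criterion.

\begin{lemma}\label{jac}
Let $K$ be a $\Gamma$-field and $x\in K^e$. If $K=K^p(x)$ and $J(x)\neq0$, then $K$ is strict and $[K:K^p]=p^e$.
\end{lemma}
\begin{proof}
Each element of $K$ has the form $P(x)$, where $P\in K^p[\bX]$ has degree less than $p$ in every variable. We claim that if $P(x)$ is a constant, then $P\in K^p$. This gives strictness. Applied to the case $P(x)=0$, it also gives the linear independence of the $x^{\bj}$, $\bj\in[p]^e$, over $K^p$.

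We use induction on $\deg P$. Put $P_j=\partial P/\partial X_j$. For every $i$ we have
$$0=\partial_i\big(P(x)\big)=\sum_jP_j(x)\,\partial_ix_j,$$
so $P_j(x)=0$ for every $j$. By induction $P_j\in K^p$, and therefore $P_j=0$. The bound on the degrees now forces $P\in K^p$.
\end{proof}

\subsection{Group scheme actions}\label{secg}
Here $m<\infty$, and $K$ is a $\fg$-field. We start with the ring of differential polynomials in $y=(y_1,\ldots,y_n)$. Put
$$K\{y\}=K\big[y_l^{(\bi)}\ |\ l\leqslant n,\ \bi\in[q]^e\big],\qquad y_l^{(\bz)}=y_l,\qquad y_l(\bv)=\sum_{\bi}y_l^{(\bi)}\bv^{\bi}.$$
We extend $\DD$ from $K$ to $K\{y\}$ by comparing the coefficients of $\bv^{\bi}$ in
$$\DD_{\bw}\big(y_l(\bv)\big)=y_l(\bw*\bv).$$

\begin{lemma}\label{free}
The ring $K\{y\}$ is a $\fg$-ring, and $D_{\bi}(y_l)=y_l^{(\bi)}$. If $R$ is a $\fg$-ring extending $K$ and $b\in R^n$, then the $K$-algebra map $K\{y\}\to R$ given by $y_l^{(\bi)}\mapsto D_{\bi}(b_l)$ commutes with $\DD$.
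\end{lemma}
\begin{proof}
Setting $\bw=\bz$ gives $D_{\bz}=\id$, and setting $\bv=\bz$ gives $D_{\bi}(y_l)=y_l^{(\bi)}$. On the generators, \eqref{it} reads $y_l(\bu*(\bw*\bv))=y_l((\bu*\bw)*\bv)$. The last assertion is \eqref{it} for the elements $b_l$.
\end{proof}

\noindent
The following is the key to the truncated case.

\begin{prop}\label{coord}
Let $C$ be the field of absolute constants of $K$. If $x\in K^e$ and $J(x)\neq0$, then $K=C[x]$.
\end{prop}
\begin{proof}
Since $J(x)\neq0$, the elements $\DD_{\bv}(x_j)-x_j$ span $(\bv)/(\bv)^2$ over $K$. The ideal $(\bv)$ is nilpotent, so the $\DD_{\bv}(x_j)$ generate $K\langle\bv\rangle$ as a $K$-algebra. Their $q$-th powers lie in $K$. Hence the $q^e$ elements $\DD_{\bv}(x^{\bi})$, $\bi\in[q]^e$, span $K\langle\bv\rangle$, and so they form a $K$-basis.

Given $a\in K$, we can therefore write
\begin{equation}\label{exp}
\DD_{\bv}(a)=\sum_{\bi}c_{\bi}\,\DD_{\bv}(x^{\bi}),\qquad c_{\bi}\in K.\tag{$*$}
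\end{equation}
We can apply $\DD_{\bw}$ to \eqref{exp}, or we can substitute $\bw*\bv$ for $\bv$ in it. By \eqref{it}, the two operations give
$$\sum_{\bi}\DD_{\bw}(c_{\bi})\,\DD_{\bw*\bv}(x^{\bi})=\DD_{\bw*\bv}(a)=\sum_{\bi}c_{\bi}\,\DD_{\bw*\bv}(x^{\bi}).$$
The elements $\DD_{\bw*\bv}(x^{\bi})$ form a basis of the free module $K\langle\bw,\bv\rangle$ over the local ring $K\langle\bw\rangle$, because they do so modulo $(\bw)$. Thus $\DD_{\bw}(c_{\bi})=c_{\bi}$, that is, $c_{\bi}\in C$. Setting $\bv=\bz$ in \eqref{exp}, we get $a=\sum c_{\bi}x^{\bi}$.
\end{proof}

\begin{prop}\label{amalg}
If $K$ is strict, then any two $\fg$-field extensions $L_1,L_2$ of $K$ embed over $K$ into one $\fg$-field.
\end{prop}
\begin{proof}
The formula $\DD(a\otimes b)=\DD(a)\DD(b)$ makes $L_1\otimes_KL_2$ a $\fg$-ring, which is reduced by Lemma \ref{strictsep}. Its localization at a minimal prime is therefore a field, and it is a $\fg$-field by Lemma \ref{ext}.
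\end{proof}

\subsection{Formal group actions}
Here $m=\infty$. Let $\Omega\supseteq k$ be an algebraically closed field. By associativity, the formula $\DD_{\bv}(f)=f(\bX*\bv)$ defines an $F$-derivation on $\Omega\llbracket\bX\rrbracket$. By Lemma \ref{ext}, it extends to
$$M_{\Omega}:=\big(\Frac\Omega\llbracket\bX\rrbracket\big)^{\sep}.$$

\begin{prop}\label{taylor}
The $F$-field $M_{\Omega}$ is strict and $[M_\Omega:M_\Omega^p]=p^e$. If $K$ is an $F$-field and $\sigma:K\to\Omega$ is an embedding of fields over $k$, then
$$\tau_{\sigma}:K\to M_{\Omega},\qquad \tau_{\sigma}(a)=\sum_{\bi}\sigma\big(D_{\bi}(a)\big)\bX^{\bi}$$
is an embedding of $F$-fields.
\end{prop}
\begin{proof}
As $\Omega$ is perfect, $\Omega\llbracket\bX\rrbracket$ is generated by $\bX$ over its $p$-th powers. Hence $M_\Omega=M_\Omega^p(\bX)$. The series $J(\bX)$ has constant term $1$, since $\bz*\bv=\bv$. So Lemma \ref{jac} applies.

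The map $\tau_\sigma$ is the homomorphism $\DD_{\bX}$ followed by $\sigma$ on the coefficients. By \eqref{it}, we have
\[
\tau_{\sigma}\big(\DD_{\bv}(a)\big)=\sigma\big(\DD_{\bX*\bv}(a)\big)=\tau_{\sigma}(a)(\bX*\bv)=\DD_{\bv}\big(\tau_{\sigma}(a)\big).\qedhere
\]
\end{proof}

\section{Model companions}\label{secmc}
\noindent
Let $\LL$ consist of the language of rings, constants for the elements of $k$, and the function symbols $D_{\bi}$ for $\bi\in[q]^e$. We consider two $\LL$-theories.
\begin{itemize}
\item The models of $\Gamma\DF$ are the $\Gamma$-fields.
\item The models of $\Gamma\DCF$ are the strict, separably closed $\Gamma$-fields $K$ with $[K:K^p]=p^e$.
\end{itemize}

\subsection{Model completeness}
This part is common to $\fg$ and $F$. For completeness, we prove the one property of separably closed fields that it uses.

\begin{lemma}\label{sepec}
A separably closed field $K$ is existentially closed, in the language of rings, in every separable extension $L$.
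\end{lemma}
\begin{proof}
Inequations can be turned into equations by adding inverses. So it suffices to find a $K$-algebra map $A\to K$ for each finitely generated $K$-subalgebra $A\subseteq L$. Write $\Frac A=K(t,s)$, where the tuple $t$ is algebraically independent over $K$, and $s$ is separable over $K(t)$ with minimal polynomial $f$. For a suitable non-zero $g\in K[t]$, the ring $B=K[t,1/g]$ contains the coefficients of $f$ and the inverse of its discriminant, and $A\subseteq B[s]\cong B[Y]/(f)$. Since $K$ is infinite, there is a $K$-algebra map $B\to K$. It sends $f$ to a separable polynomial, which has a root in $K$. Hence the map extends to $B[s]$.
\end{proof}

\begin{prop}\label{mc}
The theory $\Gamma\DCF$ is model complete.
\end{prop}
\begin{proof}
Let $K\subseteq L$ be models, and let $x\in K^e$ be a $p$-basis of $K$. The extension is separable by Lemma \ref{strictsep}. So $x$ stays $p$-independent in $L$, and it is a $p$-basis of $L$ because $[L:L^p]=p^e$.

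Given $\bi$, choose a power $r$ of $p$ with $\bi\in[r]^e$. In each of the two fields, the monomials $x^{\bj}$, $\bj\in[r]^e$, span the field over its $r$-th powers. Also, $D_{\bi}$ is linear over the $r$-th powers, since $\DD(b)^r\equiv b^r$ modulo $(v_1^r,\ldots,v_e^r)$. So in both $K$ and $L$, the equation $D_{\bi}(z)=z'$ is equivalent to
$$\exists(b_{\bj})_{\bj\in[r]^e}\ \Big(z=\sum_{\bj}b_{\bj}^r\,x^{\bj}\ \wedge\ z'=\sum_{\bj}b_{\bj}^r\,D_{\bi}(x^{\bj})\Big).$$
This is an existential formula in the language of rings, with parameters from $K$.

In any existential $\LL$-formula over $K$, we can name the subterms by new quantified variables. The operators then occur only in conjuncts of the form $D_{\bi}(z)=z'$. Thus the formula is equivalent, in both fields, to one and the same existential ring formula over $K$. Lemma \ref{sepec} and Robinson's test finish the proof.
\end{proof}

\subsection{Existentially closed $\fg$-fields}
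Let $m<\infty$.

\begin{prop}\label{embed}
Every existentially closed $\fg$-field $K$ is a model of $\fg\DCF$.
\end{prop}
\begin{proof}
By Lemma \ref{ext}, $K$ is separably closed. In the $\fg$-extension $\Frac K\{y_1,\ldots,y_e\}$, the element $J(y)$ is the determinant of a matrix of distinct variables, so it is non-zero. Hence $J(x)\neq0$ for some $x\in K^e$.

Let $C$ be the field of absolute constants, and suppose that $c\in C\setminus K^p$. Extend $\DD$ to $K[t]$ by $\DD(t)=t$. The ideal $(t^p-c)$ is then stable and maximal. The quotient is a $\fg$-field extension of $K$ in which $c$ is a $p$-th power, contradicting existential closedness. Therefore $C\subseteq K^p$.

Proposition \ref{coord} now gives $K=C[x]=K^p[x]$, and Lemma \ref{jac} applies.
\end{proof}

\noindent
Let $\LL^{\lambda}=\LL\cup\{\lambda\}$, where $\lambda(a)$ is interpreted as $a^{1/p}$ if $a$ is a $p$-th power, and as $0$ otherwise. We write $\fg\DF_{\lambda}$ for the $\LL^{\lambda}$-theory of strict $\fg$-fields, and $\fg\DCF_{\lambda}$ for the $\LL^{\lambda}$-theory of the models of $\fg\DCF$.

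\begin{theorem}\label{maing}
Let $\fg$ be any group scheme structure on $\spec k\langle\bv\rangle$.
\begin{enumerate}
\item Every $\fg$-field has an extension satisfying $\fg\DCF$.
\item The model companion of $\fg\DF$ exists and equals $\fg\DCF$.
\item Quantifier elimination holds for $\fg\DCF_{\lambda}$ in $\LL^{\lambda}$.
\item The model completion of $\fg\DF_{\lambda}$ exists and equals $\fg\DCF_{\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\fg\DF$ is inductive, (1) follows from Proposition \ref{embed}. Together with Proposition \ref{mc}, this gives (2).

By Lemma \ref{strictsep}, every $\LL$-embedding of a strict $\fg$-field into a $\fg$-field preserves $\lambda$. As $\lambda$ is definable, $\fg\DCF_\lambda$ is model complete. For (3), let $R$ be a common $\LL^{\lambda}$-substructure of two models $M_1,M_2$. By Lemma \ref{ext}, $K=\Frac R$ is a common $\fg$-subfield. We check that $K$ is strict. If $a,b\in R$ and $a/b$ is a constant, then so is $ab^{p-1}=(a/b)b^p\in R$. This element is thus a $p$-th power in $M_1$, and
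$$a/b=\big(\lambda(ab^{p-1})/b\big)^p\in K^p.$$
By Proposition \ref{amalg} and (1), $M_1$ and $M_2$ embed over $K$ into a model of $\fg\DCF$. These embeddings preserve $\lambda$, which proves (3).

Finally, by (1) every model of $\fg\DF_{\lambda}$ has an $\LL^\lambda$-embedding into a model of $\fg\DCF_{\lambda}$. So (4) follows from (3).
\end{proof}

\subsection{Existentially closed $F$-fields}
Let $m=\infty$.

\begin{theorem}\label{mainF}
For every formal group law $F$, the theory $F\DCF$ eliminates quantifiers in $\LL$ and is the model completion of $F\DF$.
\end{theorem}
\begin{proof}
By Proposition \ref{taylor}, each $M_{\Omega}$ is a model of $F\DCF$, and every $F$-field embeds into some $M_\Omega$. In view of Proposition \ref{mc}, it remains to amalgamate two models $M_1,M_2$ over a common substructure $R$. Choose an algebraically closed field $\Omega$ and field embeddings $\sigma_i:M_i\to\Omega$ which agree on $R$. Since $R$ is closed under all the $D_{\bi}$, the $F$-embeddings $\tau_{\sigma_i}:M_i\to M_{\Omega}$ agree on $R$ as well.
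\end{proof}

\noindent
For finite $n$, reducing modulo the $p^n$-th powers of the variables turns $F$ into a truncated group scheme $F[n]$. It also turns an $F$-derivation $\DD$ into an $F[n]$-derivation $\DD[n]$.

\begin{cor}\label{chain}
An $F$-field $(K,\DD)$ is existentially closed if and only if $(K,\DD[n])$ is an existentially closed $F[n]$-field for every $n\geqslant1$.
\end{cor}
\begin{proof}
By Theorems \ref{maing} and \ref{mainF}, each of these conditions says that $K$ is strict, separably closed and of imperfection degree $e$. This depends only on the field $K$ and on $\partial_1,\ldots,\partial_e$.
\end{proof}

\section{Geometric axioms}\label{secgeo}
\noindent
Let $m<\infty$ and let $K$ be a $\fg$-field. A \emph{$K$-variety} is the zero set $U$ of a prime ideal $I(U)$ of a polynomial ring over $K$. As in \cite{HK}, absolute irreducibility refers to the Zariski topology over the algebraic closure, so it is automatic when $K$ is separably closed.

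\subsection{Prolongations and stable ideals}
For $a\in K^n$, put $\jet(a)=(D_{\bi}(a_l))_{\bi,l}$. For a $K$-variety $V\subseteq\Aa^n$ with coordinates $y$, the \emph{prolongation} $\nabla V\subseteq\Aa^{nq^e}$ is the zero set of the polynomials $D_{\bj}(f)\in K\{y\}$, where $f\in I(V)$ and $\bj\in[q]^e$. It projects to $V$ by the coordinates $y_l^{(\bz)}$.

Let $z$ be the tuple of all the variables $y_l^{(\bi)}$, so that $K[z]=K\{y\}$ as rings. The \emph{comultiplication} $c:\nabla\Aa^n\to\nabla(\nabla\Aa^n)$ is the linear map given by
$$c^*:K\{z\}\to K\{y\},\qquad \big(y_l^{(\bi)}\big)^{(\bj)}\mapsto D_{\bj}\big(y_l^{(\bi)}\big)=\sum_{\bk}c_{\bi,\bj}^{\bk}\,y_l^{(\bk)},$$
where $c_{\bi,\bj}^{\bk}$ is the coefficient of $\bv^{\bi}\bw^{\bj}$ in $(\bw*\bv)^{\bk}$.

\begin{lemma}\label{stable}
A $K$-variety $W\subseteq\nabla\Aa^n$ satisfies $c(W)\subseteq\nabla W$ exactly when $I(W)$ is a stable ideal of $K\{y\}$.
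\end{lemma}
\begin{proof}
By Lemma \ref{free}, $c^*$ commutes with $\DD$, and it is the identity on $K[z]$. So the equations of $\nabla W$ pull back to the elements $D_{\bj}(f)\in K\{y\}$ with $f\in I(W)$.
\end{proof}

\subsection{The axioms}
The conditions of \cite[Section 5.2]{HK} read as follows.
\begin{enumerate}
\item[(G1)] $K=K^{\sep}$.
\item[(G2)] Let $V\subseteq\Aa^n$ and $W\subseteq\nabla V$ be absolutely irreducible $K$-varieties such that $W\to V$ is dominant and $c(W)\subseteq\nabla W$. Then for every proper $K$-closed subset $Z\subset W$, some $a\in V(K)$ satisfies $\jet(a)\in W\setminus Z$.
\end{enumerate}

\begin{theorem}\label{geog}
Conditions \textup{(G1)} and \textup{(G2)} characterize the existentially closed $\fg$-fields.
\end{theorem}
\begin{proof}
Let $K$ be existentially closed. Then (G1) holds by Lemma \ref{ext}. In the situation of (G2), the field $\Frac(K\{y\}/I(W))$ is a $\fg$-extension of $K$ by Lemmas \ref{stable} and \ref{ext}. If $b$ is the image of $y$ there, then $\jet(b)$ is a generic point of $W$. So $b\in V$ and $\jet(b)\in W\setminus Z$, and such a tuple must exist in $K$ too.

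Conversely, assume (G1) and (G2). Let $\varphi(y)$ be a quantifier-free $\LL$-formula over $K$, satisfied by a tuple $b$ in some $\fg$-field extension. By Lemma \ref{free}, $\varphi$ is equivalent to a Boolean combination of equations $f(\jet(y))=0$ with $f\in K\{y\}$. Let $h$ be the product of those $f$ which do not vanish at $\jet(b)$. Let $V$ and $W$ be the loci of $b$ and $\jet(b)$ over $K$, and put $Z=W\cap\{h=0\}$.

The ideal $I(W)$ is the kernel of the map in Lemma \ref{free}, so it is stable, and $I(V)=I(W)\cap K[y]$. Hence $W\subseteq\nabla V$, the projection $W\to V$ is dominant, and $c(W)\subseteq\nabla W$. Both varieties are absolutely irreducible by (G1). The tuple $a$ given by (G2) satisfies the same equations of $\varphi$ as $b$ does, so $\varphi(a)$ holds.
\end{proof}

\noindent
Combining this with Corollary \ref{chain} gives the formal case.

\begin{theorem}\label{geoF}
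An $F$-field $(K,\DD)$ is existentially closed precisely when every truncation $(K,\DD[n])$, $n\geqslant 1$, satisfies \textup{(G1)} and \textup{(G2)} for the group scheme $F[n]$.
\end{theorem}

\section{The role of iterativity}\label{secrole}
\noindent
The proofs of Lemmas \ref{strictsep} and \ref{jac} and of Proposition \ref{mc} never use \eqref{it}. Model completeness therefore holds for arbitrary HS-derivations on strict separably closed fields of imperfection degree $e$. In Lemma \ref{ext} and Proposition \ref{amalg}, iterativity is only carried along. Its real work in Theorems \ref{maing} and \ref{mainF} is done in two displayed computations, one in Proposition \ref{coord} and one in Proposition \ref{taylor}. The first needs elements with non-zero Jacobian. These come from the polynomial ring $K\{y\}$ rather than from a formal group, which is why $\fg$ does not have to be integrable.

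\begin{thebibliography}{99}

\bibitem{DLS} J. Dobrowolski and O. Le\'on S\'anchez, \emph{Fields with Lie-commuting and iterative operators}, arXiv:2506.19489.

\bibitem{G} J. Gogolok, \emph{Existentially closed fields with operators in various categories}, arXiv:2606.17038.

\bibitem{He} F. Heiderich, \emph{Galois theory of Artinian simple module algebras}, arXiv:1111.6522.

\bibitem{Ho} D. M. Hoffmann, \emph{On existence of canonical $G$-bases}, arXiv:1412.2224.

\bibitem{HK} D. Hoffmann and P. Kowalski, \emph{Existentially closed fields with $G$-derivations}, J. London Math. Soc. (2) \textbf{93} (2016), 590--618; arXiv:1404.7475.

\bibitem{HK2} D. M. Hoffmann and P. Kowalski, \emph{Model theory of fields with finite group scheme actions}, arXiv:2006.03147.

\bibitem{Ke} W. F. Keigher, \emph{Adjunctions and comonads in differential algebra}, Pacific J. Math. \textbf{59} (1975), 99--112.

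\bibitem{K} P. Kowalski, \emph{Geometric axioms for existentially closed Hasse fields}, Ann. Pure Appl. Logic \textbf{135} (2005), 286--302.

\bibitem{LST} O. Le\'on S\'anchez and M. Tressl, \emph{Differentially large fields}, arXiv:2005.00888.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{TZ} K. Tent and M. Ziegler, \emph{A Course in Model Theory}, Lecture Notes in Logic 40, Cambridge University Press, 2012.

\bibitem{U} H. Umemura, \emph{Differential Galois theory of infinite dimension}, Nagoya Math. J. \textbf{144} (1996), 59--135.

\bibitem{Z} M. Ziegler, \emph{Separably closed fields with Hasse derivations}, J. Symbolic Logic \textbf{68} (2003), 311--318.

\end{thebibliography}

\end{document}
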